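\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}

\title{On the odd degree case of Watkins' conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to a conjecture of Watkins, the rank of a rational elliptic curve
$E$ is at most the $2$-adic valuation of its modular degree. We give a short
proof, valid for every conductor, that a curve of odd modular degree has rank
$0$. The reason is that when $L(E,1)=0$, the Fricke involution acts freely on
some fibre of the modular parametrization.
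\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $E/\Q$ be an elliptic curve of conductor $N$. Since $E$ is modular, it
admits non-constant morphisms
\[ \phi: X_0(N)\rightarrow E \]
over $\Q$. Fix one whose degree is as small as possible; this degree is the
\emph{modular degree} $m_E$. Watkins \cite[Conjecture~4.1]{Wat} predicted that
$2^r\mid m_E$, where $r$ is the rank of $E(\Q)$. This note concerns the case
in which $m_E$ is odd.

Calegari and Emerton \cite[Theorem~1.1]{CE} found strong restrictions on such
curves, among them that the analytic rank is even. Yazdani
\cite[Theorem~3.8]{Yaz} classified the curves of odd congruence number and
showed that they have rank $0$, with possible exceptions in prime conductor.
Kazalicki and Kohen \cite{KK} settled prime conductor by working in the module
of supersingular points, using Mestre's formula for $m_E$, the classification
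of the curves of prime conductor with torsion, and the Gross--Waldspurger
formula. Kazalicki and Slijep\v{c}evi\'c \cite{KS} have since refined that
method to obtain $4\mid m_E$ for prime conductor, positive rank and root
number $1$; divisibility by $4$ is not considered here. Our purpose is to give
a direct proof of the statement of \cite[Theorem~1.1]{KK}.

\begin{theorem}\label{thm:main}
Let $E/\Q$ be an elliptic curve such that $m_E$ is odd. Then $L(E,1)\neq 0$
and the group $E(\Q)$ is finite.
\end{theorem}

As corrected in \cite{KKc}, the theorem of Kazalicki and Kohen assumes that
the congruence number is odd. Caro \cite[Section~1]{Caro} notes that this
leaves open certain curves of odd modular degree with additive reduction at
$2$. The proof below includes these curves. It relies on none of the results
above, and it needs no reduction to prime conductor or to the strong Weil
curve.

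The idea is to pair off the points of one fibre of $\phi$ by means of the
Fricke involution $w$. Suppose that $L(E,1)=0$. If the root number is $-1$,
then $\phi\circ w=\phi$ and a general fibre will do; this is the argument of
Calegari and Emerton \cite[Theorem~2.1]{CE}. If the root number is $1$, then
$\phi\circ w=-\phi$. Our observation is that in this case $\phi$ sends
\emph{every} fixed point of $w$ to the origin, so that the fibre over a point
of order $2$ will do.

The tools are classical. The determination of the fixed points of $w$ goes
back to Fricke (see \cite{Ogg}), and we reprove what we need of it. Playing
the action of $w$ on $\phi$ against the Galois action on CM points is familiar
from Birch's work on Heegner points \cite{Birch}. Fixed points of
Atkin--Lehner involutions are used in \cite{Yaz} to determine signs, and by
Geng \cite{Geng}, together with a parity count, to compute fibres of
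particular parametrizations.

We now fix notation; see \cite[Chapters~2 and~3]{Dar} for background. Write
$[z]\in X_0(N)(\C)$ for the class of $z\in\HH\cup\mathbb{P}^1(\Q)$, where
$\HH$ is the upper half-plane. We have $N>4$, because $X_0(N)$ has positive
genus. The cusp $[\infty]$ is rational, so after a translation we may assume
that $\phi([\infty])=O$. Let $f=\sum a_nq^n$, with $q=e^{2\pi iz}$, be the
newform attached to $E$. An invariant differential on $E$ pulls back to a
multiple of $f(z)\,dz$. Hence, for a suitable uniformization
$E(\C)=\C/\Lambda$ and all $z\in\HH$,
\[
\phi([z])=F(z) \bmod \Lambda,\qquad
F(z)=2\pi i\int_{i\infty}^{z}f(u)\,du=\sum_{n\geq 1}\frac{a_n}{n}q^n .
\]
The involution $w$ is induced by
$W=\left(\begin{smallmatrix}0&-1\\N&0\end{smallmatrix}\right)$. Since $f$ is a
newform, $f(Wz)\,d(Wz)=\varepsilon f(z)\,dz$ with $\varepsilon=\pm1$; the root
number is $-\varepsilon$.

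The non-cuspidal points of $X_0(N)(\C)$ classify elliptic curves with a cyclic
subgroup of order $N$, compatibly with the action of $\Aut(\C)$. The point
$[z]$ corresponds to $(A_z,\langle 1/N\rangle)$, where $A_z=\C/(\Z z+\Z)$. By
\emph{conjugate} we always mean conjugate under $\Aut(\C)$. If $z\in\HH$ is
quadratic over $\Q$, its \emph{discriminant} is that of the primitive integral
quadratic polynomial vanishing at $z$. From the theory of complex
multiplication we need only the irreducibility of the class equation over
$\Q$, in the following form.

\begin{proposition}[{\cite[Lemma~7.5 and Proposition~13.2]{Cox}}]\label{prop:CM}
If $z,z'\in\HH$ are quadratic of the same discriminant, then
$A_z\cong A_{z'}^{\sigma}$ for some $\sigma\in\Aut(\C)$.
\end{proposition}

Finally, as in \cite{KK}, we pass from the $L$-value to the rank by the
theorem of Gross--Zagier and Kolyvagin \cite[Theorem~3.22]{Dar}: \emph{if
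$L(E,1)\neq0$, then $E(\Q)$ is finite}. It is used only in the last sentence
of the proof.

\section{Proof of the main theorem}

Two propositions precede the proof. Both concern the points
\[ \tau_0=\frac{i}{\sqrt N},\qquad \tau_1=\frac{\tau_0+1}{2}. \]

\begin{proposition}\label{prop:values}
Suppose that $L(E,1)=0$. Then $F(Wz)=\varepsilon F(z)$ for all $z\in\HH$. If
moreover $\varepsilon=-1$, then $F(\tau_0)=0$, and for odd $N$ also
$F(\tau_1)=0$.
\end{proposition}

\begin{proof}
The function $F(Wz)-\varepsilon F(z)$ has derivative zero. Taking $z=iy$ with
$y\to\infty$, we find that its constant value is
$2\pi\int_0^\infty f(it)\,dt=L(E,1)=0$.

Let $\varepsilon=-1$. From $W\tau_0=\tau_0$ and $W(2\tau_0)=\tau_0/2$ we get
\[ F(\tau_0)=0,\qquad F(2\tau_0)+F(\tau_0/2)=0 . \]
For odd $N$, the Hecke relation $a_2a_n=a_{2n}+2a_{n/2}$ (with $a_{n/2}=0$ for
odd $n$) says that
\[
a_2F(z)=F(2z)+F\Big(\frac z2\Big)+F\Big(\frac{z+1}{2}\Big).
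\]
At $z=\tau_0$ this gives $F(\tau_1)=0$.
\end{proof}

\begin{proposition}\label{prop:fixed}
Let $x$ be a fixed point of $w$ on $X_0(N)(\C)$. Then either $x$ is conjugate
to $[\tau_0]$, or $N\equiv3\pmod 4$ and $x$ is conjugate to $[\tau_1]$.
\end{proposition}

\begin{proof}
A point $[z]$ is fixed by $w$ if and only if $Mz=z$ for some
$M\in\Gamma_0(N)W$, that is, for some
\[
M=\begin{pmatrix}Na&b\\Nc&Nd\end{pmatrix},\qquad a,b,c,d\in\Z,\quad Nad-bc=1 .
\]
In that case $M^2/N=(a+d)M-I$ lies in $\SL_2(\Z)$ and fixes a point of
$\HH\cup\mathbb{P}^1(\Q)$, so its trace $N(a+d)^2-2$ is at most $2$. As $N>4$,
this forces $d=-a$ and $M^2=-NI$. In particular $M$ has no real eigenvector,
so $z\in\HH$.

The column vector $(z,1)$ is an eigenvector of the integral matrix $M$, with
eigenvalue $\alpha=N(cz+d)$. Thus $\alpha$ is an endomorphism of $A_z$ with
$\alpha^2=-N$. Its kernel has order $N$ and contains $1/N$, so $[z]$
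corresponds to $(A_z,\ker\alpha)$. This subgroup is intrinsic to the curve
$A_z$, because $\pm\alpha$ are its only endomorphisms with square $-N$. By
Proposition~\ref{prop:CM}, any two fixed points of the same discriminant are
therefore conjugate.

It remains to list the discriminants. The equation $Mz=z$ reads
\[ Ncz^2-2Naz-b=0, \]
and has discriminant $4N(Na^2+bc)=-4N$. Since $b$ is prime to $Na$, the
greatest common divisor of the coefficients is $1$ or $2$. If it is $1$, then
$z$ has discriminant $-4N$. So does $\tau_0$, which is a root of $NX^2+1$ and
is fixed by $W$. If it is $2$, then $z$ has discriminant $-N$. Here $b$ is
even, so $N$ is odd, and $N\equiv3\pmod4$ because $-N$ is a discriminant. Then
$\tau_1$ also has discriminant $-N$, being a root of $NX^2-NX+(N+1)/4$, and it
is fixed by the matrix $M$ with $(a,b,c,d)=(1,-(N+1)/2,2,-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
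We assume that $L(E,1)=0$ and show that $m_E$ is even. By
Proposition~\ref{prop:values}, $\phi\circ w=\varepsilon\phi$. If
$\varepsilon=1$, then $\phi$ factors through the double cover
$X_0(N)\to X_0(N)/w$, so $m_E$ is even.

Let $\varepsilon=-1$. By Propositions~\ref{prop:values} and~\ref{prop:fixed},
every fixed point of $w$ is conjugate to a point of $\phi^{-1}(O)$. As $\phi$
and $O$ are defined over $\Q$, every fixed point lies in $\phi^{-1}(O)$. Now
take any $T\in E(\C)$ of order $2$. The divisor $\phi^*(T)$ has degree $m_E$.
It is invariant under $w$, since $\phi\circ w=-\phi$ and $-T=T$. Its support
contains no fixed point of $w$, since $T\neq O$. Hence it is a sum of divisors
of the form $(x)+(wx)$, and again $m_E$ is even.

Thus $L(E,1)\neq0$ whenever $m_E$ is odd, and $E(\Q)$ is then finite by the
theorem of Gross--Zagier and Kolyvagin.
\end{proof}

\begin{remark}
Without the hypothesis $L(E,1)=0$, the proof of Proposition~\ref{prop:values}
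gives, for $\varepsilon=-1$,
\[
2F(\tau_0)=L(E,1),\qquad 2F(\tau_1)=(a_2-2)L(E,1)\quad(N\text{ odd}).
\]
The first identity is the usual rapidly convergent series for $L(E,1)$. These
two identities play the part that the Gross--Waldspurger formula plays in
\cite{KK}.
\end{remark}

\end{document}
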